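\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\BQ{\mathbb Q}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\e{\epsilon}

\begin{document}

\title{q-Bichromate, U-Polynomial and Determinants of Rooted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the q-bichromate is not equivalent to the U-polynomial, and that the
U-polynomial does not distinguish chordal graphs. This disproves two conjectures of Loebl.
More generally, every non-zero homogeneous polynomial divides a non-zero difference of the
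(suitably normalised) U-polynomials of two graphs. This leads to a description of all the
evaluations of the U-polynomial in characteristic zero which lose no information.
The proofs use the Potts model in an external field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of the Results}

The aim of this paper is to decide how much a graph reveals through its Potts partition
function in an external field. In \cite{L1}, Loebl observed that such a field
makes the subset expansion of the partition function remember the sizes of the
components, and this led him to the q-bichromate. The distinguishing power of that
function is not discussed in \cite{L1}. It later became the subject of two
conjectures, and we use the same observation to disprove both.

Here is an outline of the argument. We attach rooted graphs $F_1,\dots,F_k$ to $k$ vertices
of a fixed graph, whose automorphisms induce exactly the even permutations of these vertices.
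Up to isomorphism there are at most two ways to do it, $G^+$ and $G^-$.

Once the spin of its root is fixed, $F_i$ contributes to the partition function
a polynomial $R_{F_i}$ in the weight which the field gives to that spin. The difference of the
partition functions of $G^+$ and $G^-$ is alternating in these polynomials, and so it
is governed by a determinant.

Finally we choose the $F_i$ so that the determinant is triangular and has a
prescribed factor on its diagonal. In this way any homogeneous relation among the
quantum integers is turned into a pair of graphs.

All graphs are finite and simple. If $G=(V,E)$ and $A\subset E$, then $C(A)$
is the set of the components of $(V,A)$, and $|W|$ is the number of vertices of
$W\in C(A)$. A {\it rooted graph} is a connected graph with one distinguished vertex.
We write $F\vee F'$ for the rooted graph obtained from disjoint copies of $F$ and $F'$ by
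identifying their roots.

\subsection{q-Bichromate and U-polynomial}

Let $\Lambda=\BQ[x,p_1,p_2,\dots]$. We give weight $j$ to $p_j$ and weight $0$ to $x$;
the word {\it homogeneous} refers to these weights.

\begin{definition}
For a graph $G=(V,E)$ we put
$$
Z(G)=\sum_{A\subset E}x^{|A|}\prod_{W\in C(A)}p_{|W|}\in\Lambda .
$$
\end{definition}

This is the {\it U-polynomial} of Noble and Welsh \cite{NW} after an invertible change of
variables. If $x=-1$ and $p_j$ is read as the $j$-th power sum, then $Z(G)$ becomes
Stanley's {\it chromatic symmetric function} \cite{S}.
The {\it q-bichromate} of \cite{L1}, also known as the q-dichromate, is the evaluation
$$
B_q(G,x,y)=Z(G)\big|_{p_j=(y)_{q^j}},\qquad (y)_{q^j}=\frac{q^{jy}-1}{q^j-1}.
$$

Loebl (\cite{L2}; see \cite[Conjecture 1]{KLM} and \cite{LS}) conjectured the following.

\begin{enumerate}
\item[I.] The q-bichromate is equivalent to the U-polynomial, i.e.\ each determines the other.
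\item[II.] Non-isomorphic chordal graphs have different U-polynomials.
\end{enumerate}

The closest earlier work on I is by Klazar, Loebl and Moffatt \cite{KLM}. They showed that for
$n\geq 39$ the products $\prod_i(y)_{q^{n_i}}$, indexed by the partitions $(n_i)$ of $n$,
are linearly dependent. This refuted a stronger conjecture but left I open, since
a linear relation need not be a difference of two U-polynomials. They also proved
I for a modified function, whose field is doubly exponential.

\begin{theorem}
\label{thm.main}
There are connected chordal graphs $G,G'$ such that $B_q(G,x,y)=B_q(G',x,y)$
identically in $q,x,y$, while the chromatic symmetric functions of $G$ and $G'$ differ.
In particular, Conjecture I is false.
\end{theorem}

Instead of chordal, the graphs may be taken bipartite and of arbitrarily large girth
(Remark \ref{rem.girth}). The construction is effective, but the graphs are very large.

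\subsection{Differences of U-polynomials}

The reason behind Theorem \ref{thm.main} has little to do with the particular field.
Let $\pi_j=x^{j-1}p_j$ and $\BQ[\pi]=\BQ[\pi_1,\pi_2,\dots]\subset\Lambda$.

\begin{theorem}
\label{thm.univ}
Let $f\in\Lambda$ be non-zero and homogeneous. Then there are connected graphs $G,G'$
with the same number of vertices, and $g\in\Lambda$ with $g|_{x=-1}\neq 0$, such that
$$
Z(G)-Z(G')=fg .
$$
If $f\in\BQ[\pi]$, then $G$ and $G'$ may be chosen chordal.
\end{theorem}

Let $\rho$ be a ring homomorphism from $\Lambda$ to a field of characteristic zero.
We call $\rho$ {\it faithful} if $\rho(Z(G))=\rho(Z(G'))$ implies $Z(G)=Z(G')$ for any two
graphs with the same number of vertices.

\begin{corollary}
\label{cor.eval}
The evaluation $\rho$ is faithful if and only if $\rho(p_1)\neq 0$ and the elements
$$
\rho(x),\quad \rho(p_2)/\rho(p_1)^2,\quad \rho(p_3)/\rho(p_1)^3,\quad\dots
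$$
are algebraically independent over $\BQ$.
\end{corollary}

Hence Conjecture I cannot be repaired by any substitution of rational or algebraic
functions of finitely many variables. The modified function of \cite{KLM} is not of this kind.

\subsection{Chordal graphs}

Non-isomorphic graphs with the same U-polynomial go back to Brylawski \cite{Br}, whose
polychromate is equivalent to it by \cite{Sa}. More examples, and also split graphs with the
same chromatic symmetric function, are constructed in \cite{ACSZ}.

Loebl and Sereni \cite{LS} motivate Conjecture II as follows. For $G=(V,E)$ let $G^*$ be the
graph on $V\cup E$ in which $V$ is a clique and each $e\in E$ is adjacent just to its two
end-vertices. Then $G^*$ is a split graph, hence chordal, and it determines $G$ when $|V|\geq 4$.
So II would make $Z(G^*)$ a complete invariant of $G$. We show that this consequence fails too.

Let $u_1u_2u_3$ be a triangle. To add an {\it ear} $(i,j)$ means to add a new vertex $a$
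adjacent to $u_i,u_j$, and then a new vertex $b$ adjacent to $a,u_i$.

\begin{theorem}
\label{thm.chordal}
Conjecture II is false. More precisely:
\begin{enumerate}
\item[1.]
The triangle with ears $(1,2),(2,3),(3,1),(1,2)$ and the triangle with ears
$(2,1),(3,2),(1,3),(1,2)$ are non-isomorphic chordal graphs on $11$ vertices
with the same U-polynomial.
\item[2.]
There are graphs $G,G'$ such that $G^*$ and $(G')^*$ are non-isomorphic and have the same U-polynomial.
\end{enumerate}
\end{theorem}

The graphs of part 1 are $2$-trees. All our constructions need cycles, and they do not decide
Stanley's question \cite{S} whether the chromatic symmetric function distinguishes trees.
They also leave the following open.

\begin{question}
Do two trees with the same q-bichromate always have the same U-polynomial?
\end{question}

\subsection{Other invariants}

The {\it extended U-polynomial} of Merino and Noble \cite{MN} is, up to the names of the variables,
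$$
\overline Z(G)=\sum_{A\subset E}\prod_{W\in C(A)}p_{|W|,e(W)},
$$
where $e(W)$ is the number of edges of $A$ in $W$. They asked whether it is stronger
than the U-polynomial on graphs without loops; see \cite{KNSV} for recent work on related invariants.
Our construction gives simple examples.

\begin{theorem}
\label{thm.ext}
There are chordal graphs $G,G'$ with $Z(G)=Z(G')$ and $\overline Z(G)\neq\overline Z(G')$.
\end{theorem}

Next let $I$ be any isomorphism invariant of graphs with values in a field. Its {\it connection matrix}
has rows and columns indexed by the isomorphism classes of rooted graphs, and entries $I(F\vee H)$.

\begin{theorem}
\label{thm.rank}
If the rows of the connection matrix of $I$ indexed by rooted trees are linearly dependent,
then $I$ takes the same value on two non-isomorphic connected chordal graphs.
\end{theorem}

The connection matrix of a graph polynomial definable in monadic second-order logic has
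finite rank \cite{GKM}. Hence no polynomial of this class (see \cite{Ma}) is a complete
invariant, even of chordal graphs.

\section{Proofs and Comments}

\subsection{The Potts Model in an External Field}

Let $G=(V,E)$ be a graph with distinct marked vertices $u_1,\dots,u_k$, where $k\geq 0$. We put
$$
R_G(z_1,\dots,z_k)=\sum_A x^{|A|}\prod_{i=1}^k z_i^{|W_i|-1}
\prod_{W\in C(A)\setminus\{W_1,\dots,W_k\}}p_{|W|},
$$
where $W_i$ is the component containing $u_i$, and the sum is over those $A\subset E$
for which $W_1,\dots,W_k$ are distinct. For $k=0$ this is $Z(G)$.
For a rooted graph $F$ with $n$ vertices we get a polynomial $R_F(z)$ of degree $n-1$,
and $R_{F\vee F'}=R_FR_{F'}$.

We consider spins $1,\dots,m$, and we let the field give an indeterminate weight $h_s$ to spin $s$.
Whenever spins are present we substitute
$$
p_j=h_1^j+\dots+h_m^j .
$$
The first $m$ power sums are algebraically independent. Hence two elements of $\Lambda$
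are equal if they are equal after this substitution for all $m$.

For $k=0$ and a geometric field, the next lemma is the q-Potts formula of \cite{L1};
for general fields see \cite{NW,EM}. As usual, $\delta$ is the Kronecker delta.

\begin{lemma}
\label{lem.potts}
Let $s_1,\dots,s_k$ be distinct spins. Then
$$
\sum_c\prod_{uv\in E}\bigl(1+x\delta(c(u),c(v))\bigr)\prod_{v\notin\{u_1,\dots,u_k\}}h_{c(v)}
=R_G(h_{s_1},\dots,h_{s_k}),
$$
where the sum is over all $c:V\to\{1,\dots,m\}$ with $c(u_i)=s_i$ for each $i$.
\end{lemma}

\begin{proof}
Expand the product over the edges. A set $A\subset E$ contributes $x^{|A|}$ if $c$ is
constant on each member of $C(A)$, and zero otherwise. So no component may contain two marked
vertices. The component $W_i$ gives $h_{s_i}^{|W_i|-1}$, and any other component $W$ gives
$\sum_sh_s^{|W|}$.
\end{proof}

\subsection{Even and Odd Blades}

\begin{definition}
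\label{def.pm}
Let $k\geq 3$ and let $u_1,\dots,u_k$ be vertices, called {\it terminals}. The {\it blade} of a
permutation $\sigma$ of $\{1,\dots,k\}$ is a new path $v_1\dots v_k$, with each $v_i$
joined to $u_{\sigma(1)},\dots,u_{\sigma(i)}$.

Given rooted graphs $F_1,\dots,F_k$, we construct $G^+=G^+(F_1,\dots,F_k)$ as follows.
\begin{itemize}
\item We start with the complete graph on the terminals.
\item We add one blade for each even permutation.
\item At each $u_i$ we attach $k$ new leaves, and a copy of $F_i$ whose root is identified with $u_i$.
\end{itemize}
The graph $G^-=G^-(F_1,\dots,F_k)$ is defined in the same way with the odd permutations.
\end{definition}

Renumbering the terminals, we see that an even permutation of the $F_i$ preserves the
isomorphism types of $G^+$ and $G^-$, and an odd one exchanges them.
If all $F_i$ are chordal then so are $G^{\pm}$. Indeed, $v_i$ is simplicial once
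$v_1,\dots,v_{i-1}$ are deleted, and gluing at a single vertex preserves chordality.

\begin{remark}
For $k=3$ the blades form a rotor, and passing from $G^+$ to $G^-$ is the reflection
which Tutte \cite{T} used to obtain graphs with the same bichromate. The graphs in part 1 of
Theorem \ref{thm.chordal} differ by such a reflection too. For larger $k$ we replace
the cyclic group by the alternating one. The use of two versions of a gadget that differ by a parity
is also familiar from \cite{CFI}.
\end{remark}

\begin{lemma}
\label{lem.noniso}
If $F_1,\dots,F_k$ are pairwise non-isomorphic rooted trees, then $G^+$ and $G^-$ are not isomorphic.
\end{lemma}

\begin{proof}
Repeated deletion of leaves reduces each graph to its terminals and blades. In what remains,
the vertices of the blades have degree at most $k+1$, and the terminals have degree at least
$k-1+k!/2\geq k+2$. Hence an isomorphism maps terminals to terminals and blades to blades.
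It fixes each $u_i$, since the trees hanging at the terminals are pairwise non-isomorphic.
But $u_{\sigma(j)}$ has exactly $k-j+1$ neighbours in the blade of $\sigma$. So the blade of $\sigma$
can be mapped only to a blade of the same $\sigma$, a contradiction.
\end{proof}

Let $\phi(z_1,\dots,z_k)$ be the polynomial $R$ of the graph formed by the marked terminals
and the blade of the identity, with no edges between the terminals. We put
$$
\Delta=\prod_{\sigma\text{ even}}\phi(z_{\sigma(1)},\dots,z_{\sigma(k)})-
\prod_{\sigma\text{ odd}}\phi(z_{\sigma(1)},\dots,z_{\sigma(k)}),
\qquad
\Pi=\prod_{i=1}^kz_i(p_1+xz_i)^k .
$$
Then $\Delta$ is alternating and $\Pi$ is symmetric. Let $\cL$ be the $\Lambda$-linear map which
sends $z_1^{a_1}\cdots z_k^{a_k}$, all $a_i\geq 1$, to $p_{a_1}\cdots p_{a_k}$.

\begin{proposition}
\label{prop.det}
$$
Z(G^+)-Z(G^-)=\frac{1}{k!}\,\cL\Bigl(\Delta\,\Pi\,\det\bigl(R_{F_i}(z_j)\bigr)_{i,j=1}^k\Bigr).
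$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem.potts} with no marked vertices, $Z(G^{\pm})$ is a sum over spins.
Fix the spins $s=(s_1,\dots,s_k)$ of the terminals, not necessarily distinct. The sum over the
remaining spins splits into the following factors.
\begin{itemize}
\item The edges between the terminals give a factor $\kappa(s)$, which is $1$ if the $s_i$ are distinct.
\item The terminal $u_i$, its leaves and $F_i$ give $h_{s_i}(p_1+xh_{s_i})^kR_{F_i}(h_{s_i})$.
\item The blade of $\sigma$ gives $b(s_{\sigma(1)},\dots,s_{\sigma(k)})$, where the function $b$
does not depend on $\sigma$.
\end{itemize}
We claim that
$$
\kappa(s)\Bigl[\prod_{\sigma\text{ even}}b(s_{\sigma(1)},\dots,s_{\sigma(k)})-
\prod_{\sigma\text{ odd}}b(s_{\sigma(1)},\dots,s_{\sigma(k)})\Bigr]=\Delta(h_{s_1},\dots,h_{s_k}).
$$
If the $s_i$ are distinct, this follows from Lemma \ref{lem.potts}. If $s_i=s_j$ for some
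$i\neq j$, then the transposition $(ij)$ matches the factors of the two products, and both sides are zero.

Summing a monomial $\prod_i h_{s_i}^{a_i}$ over all $s\in\{1,\dots,m\}^k$ gives $\prod_ip_{a_i}$. Hence
$$
Z(G^+)-Z(G^-)=\cL\Bigl(\Delta\,\Pi\prod_iR_{F_i}(z_i)\Bigr).
$$
The map $\cL$ is invariant under the permutations of the $z_i$, and averaging over them
produces the determinant.
\end{proof}

\begin{proposition}
\label{prop.nonzero}
The element
$$
N_k=\frac{1}{k!}\,\cL\Bigl(\Delta\,\Pi\prod_{i<j}(z_j-z_i)\Bigr)
$$
of $\Lambda$ remains non-zero when we put $x=-1$.
\end{proposition}

\begin{proof}
Let $x=-1$ throughout. A blade has $k$ vertices, so $\phi$ involves no $p_j$ with $j>k$.
Its only term containing $p_k$ is $x^{k-1}p_k$, which comes from the edge set of the path.
The coefficient of $p_1^{k-1}z_j$ in $\phi$ is $(k-j+1)x$. Hence the $k!$ polynomials
$\phi(z_{\sigma(1)},\dots,z_{\sigma(k)})$ are distinct, and they are linear in $p_k$ with the
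same constant leading coefficient. As polynomials in $p_k$, the two products defining $\Delta$
therefore have different roots, and $\Delta\neq 0$.

So $\Theta=\Delta\Pi\prod_{i<j}(z_j-z_i)$ is a non-zero symmetric polynomial in $z_1,\dots,z_k$
with coefficients in $\BQ[p_1,\dots,p_k]$. Because of the factor $\Pi$, its part of
highest degree in the $z_i$ is divisible by $(z_1\cdots z_k)^{k+1}$. Thus some monomial
$z_1^{a_1}\cdots z_k^{a_k}$ with all $a_i>k$ has a non-zero coefficient $\theta$ in $\Theta$.

View $\cL(\Theta)$ as a polynomial in $p_{k+1},p_{k+2},\dots$ over $\BQ[p_1,\dots,p_k]$.
The coefficient of $p_{a_1}\cdots p_{a_k}$ is $\theta$ times the number of
rearrangements of $(a_1,\dots,a_k)$, and this is non-zero.
\end{proof}

\subsection{Prescribing a Leading Coefficient}

If $T$ is a tree, then $Z(T)=\sum_A\prod_{W\in C(A)}\pi_{|W|}\in\BQ[\pi]$. Let $\cD$ be the
$\BQ$-span of the differences $Z(T)-Z(T')$, where $T,T'$ are trees with the same number of vertices.
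The path and the star on four vertices show that $\cD$ contains
$$
\e=\pi_2^2-\pi_1\pi_3 .
$$
The span of the chromatic symmetric functions of trees is described in \cite{GOT}.
We need only the following property, and we prove it directly.

\begin{lemma}
\label{lem.ideal}
$\cD$ is an ideal of $\BQ[\pi]$.
\end{lemma}

\begin{proof}
Let $S,T$ be rooted trees. Compare the tree obtained by joining their roots by a new edge with
the tree obtained from $S\vee T$ by adding a new pendant edge at the root. They have the same
number of vertices, and the sets $A$ containing the new edge contribute equally to both. The remaining sets give
\begin{equation}
\label{eq.exch}
Z(S)Z(T)\equiv\pi_1Z(S\vee T)\pmod{\cD}.
\end{equation}
The LHS does not depend on the roots. Taking a single edge for $S$, we see that the class
of $\pi_1Z(T_1)$ does not change when a leaf of a tree $T_1$ is moved to another vertex.
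Such moves turn any tree into a star. Hence $\pi_1\cD\subset\cD$.

If $T,T'$ have the same number of vertices, then \eqref{eq.exch} now gives
$$
Z(S)\bigl(Z(T)-Z(T')\bigr)\equiv\pi_1\bigl(Z(S\vee T)-Z(S\vee T')\bigr)\equiv 0\pmod{\cD}.
$$
Finally, the elements $Z(S)$ generate $\BQ[\pi]$: if $S$ has $j$ vertices then
$Z(S)-\pi_j\in\BQ[\pi_1,\dots,\pi_{j-1}]$.
\end{proof}

The next step turns a linear combination of many trees into a single pair of rooted graphs.
It is close in spirit to the Prouhet--Tarry--Escott trees of \cite{AMZ}.
Let us call a polynomial in $x$ {\it regular} if it is a non-zero rational number times a product
of factors $x$ and $x+l$, where the $l$ are integers and $l\geq 3$. A regular polynomial does not vanish at $x=-1$.

\begin{proposition}
\label{prop.lead}
Let $f\in\Lambda$ be non-zero and homogeneous, and let $d\geq 4$ be the weight of $\e f$. There are
rooted graphs $F,F'$ with the same number $k>d$ of vertices such that
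\begin{itemize}
\item the leading coefficient of $R_{F'}$ is regular,
\item $R_F-R_{F'}$ has degree $k-1-d$, and its leading coefficient is $\e f$ times a regular polynomial.
\end{itemize}
If $f\in\BQ[\pi]$, then $F$ and $F'$ may be chosen to be trees.
\end{proposition}

\begin{proof}
Let $T$ be a tree with $d$ vertices and root $v$. We obtain $T^{(0)}$ from $T$ by adding an edge
$uv$, where $u$ is a new vertex. For $l\geq 3$ we obtain $T^{(l)}$ by adding a cycle of length $l$
which meets $T$ only in $v$, and we let $u$ be a neighbour of $v$ on it. In both cases the new root is $u$.
Let $\theta_0=1$ and $\theta_l=1/(x+l)$.

{\bf Claim.} There is a non-zero $\alpha_l\in\Lambda[z]$, independent of $T$, such that in
the expansion at $z=\infty$
$$
R_{T^{(l)}}=\alpha_lR_T\Bigl(1+\theta_l\,x^{-d}Z(T)\,z^{-d}+O(z^{-d-1})\Bigr).
$$

{\bf Proof of Claim.} The leading term of $R_T$ is $(xz)^{d-1}$. For $l=0$ we have
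$R_{T^{(0)}}=xzR_T+Z(T)$, as required. Let $l\geq 3$. The sets $A$ which connect $u$ to $v$
contribute $\alpha_lR_T$, where $\alpha_l$ is a sum over subsets of the cycle. Its leading term
comes from the subsets missing at most one edge, and equals $x^{l-1}(x+l)z^{l-1}$.
For the other sets $A$, the component of $u$ has at most $l-1$ vertices. Equality holds just
when the edges of the cycle missing from $A$ are the two edges at $v$. So these sets contribute a
polynomial with leading term $x^{l-2}Z(T)z^{l-2}$. Dividing by $\alpha_lR_T$ proves the Claim.

\medskip

For a large $a$ we can write $x^af=\sum_{i=0}^bx^if_i$, where the $f_i\in\BQ[\pi]$ are homogeneous
of the same weight as $f$. By Lemma \ref{lem.ideal}, each $\e f_i$ is a rational combination of
differences $Z(T)-Z(T')$ of trees with $d$ vertices. Let $Q=\prod_{l=3}^{b+3}(x+l)$. By partial
fractions, each $x^i/Q$ with $i\leq b$ is a rational combination of $\theta_3,\dots,\theta_{b+3}$.
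Hence there is a positive integer $M$ such that
\begin{equation}
\label{eq.comb}
\frac{Mx^a}{Q}\,\e f=\sum_{j=1}^J\theta_{l_j}\bigl(Z(T_j)-Z(T'_j)\bigr),
\end{equation}
where the $T_j,T'_j$ are trees with $d$ vertices. Here we absorbed the integer coefficients by repeating terms and by
exchanging $T_j$ with $T'_j$. If $f\in\BQ[\pi]$, then Lemma \ref{lem.ideal} gives \eqref{eq.comb}
directly, with $a=0$, $Q=1$ and all $l_j=0$.

Root these trees arbitrarily. Let $F_0$ consist of $d$ pendant edges, and one cycle of length $l$ for
each factor $x+l$ of $Q$, all sharing just the root. We put
$$
F=F_0\vee\bigvee_{j=1}^J\bigl(T_j^{(l_j)}\vee T'_j\bigr),\qquad
F'=F_0\vee\bigvee_{j=1}^J\bigl((T'_j)^{(l_j)}\vee T_j\bigr).
$$
These graphs have the same number $k>d$ of vertices, and in the case $f\in\BQ[\pi]$ they are trees.
The leading coefficient $c$ of $R_{F'}$ has a factor $x$ for each bridge and a factor $x^{l-1}(x+l)$
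for each cycle of length $l$. So both $c$ and $c/(x^dQ)$ are regular polynomials.

In the quotient $R_F/R_{F'}$ the factors $R_{F_0}$, $\alpha_{l_j}$, $R_{T_j}$ and $R_{T'_j}$ cancel.
By the Claim and \eqref{eq.comb},
$$
\frac{R_F}{R_{F'}}=1+\frac{Mx^a}{x^dQ}\,\e f\,z^{-d}+O(z^{-d-1}).
$$
Hence the leading term of $R_F-R_{F'}$ is $Mx^a\frac{c}{x^dQ}\,\e f\,z^{k-1-d}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm.main} and \ref{thm.univ}}

\begin{proof} (of Theorem \ref{thm.univ})

Take $F,F',k,d$ from Proposition \ref{prop.lead}. Let $F_1=F$ and $F_2=F'$. For $F_3,\dots,F_k$ we take
the stars with $j$ leaves, rooted at their centres, where $0\leq j\leq k-2$ and $j\neq k-1-d$.
There are $k-2$ of them, and their polynomials are $(p_1+xz)^j$.

In the determinant of Proposition \ref{prop.det}, subtract the second row from the first one.
The rows are now given by $k$ polynomials whose degrees are $0,1,\dots,k-1$ in some order. So, up to sign, the
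determinant is the product of their leading coefficients times $\prod_{i<j}(z_j-z_i)$. Hence
$$
Z(G^+)-Z(G^-)=r\,\e f\,N_k
$$
for a regular polynomial $r$. By Proposition \ref{prop.nonzero}, $g=r\e N_k$ remains non-zero at $x=-1$.
If $f\in\BQ[\pi]$ then all $F_i$ are trees, and so $G^+$ and $G^-$ are chordal.
\end{proof}

\begin{proof} (of Theorem \ref{thm.main})

Let $w$ be an indeterminate standing for $q^y$. Define $\rho:\Lambda\to\BQ(x,q,w)$ by
$\rho(x)=x$ and $\rho(p_j)=(w^j-1)/(q^j-1)$. This field has transcendence degree three, so the four
elements $\rho(\pi_j)/\rho(\pi_1)^j$, $2\leq j\leq 5$, satisfy a non-zero polynomial relation over $\BQ$.
Multiplying by a power of $\pi_1$, we get a non-zero homogeneous $f\in\BQ[\pi_1,\dots,\pi_5]$ with $\rho(f)=0$.

Let $G,G'$ be the chordal graphs which Theorem \ref{thm.univ} provides for $f$. Then
$\rho(Z(G))=\rho(Z(G'))$, and so their q-bichromates coincide. At $x=-1$ we have $\pi_j=\pm p_j$.
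Hence $f$, and therefore $fg$, remains non-zero there, and the chromatic symmetric functions differ.
\end{proof}

\begin{proof} (of Corollary \ref{cor.eval})

The condition says exactly that the kernel of $\rho$ contains no non-zero homogeneous element.
It is sufficient since $Z(G)$ is homogeneous of weight $|V|$, and it is necessary by Theorem \ref{thm.univ}.
\end{proof}

\begin{remark}
\label{rem.girth}
Given $\gamma\geq 2$, modify Definition \ref{def.pm} as follows. Omit the edges between the terminals.
Let each blade be a copy of a fixed path on $n$ vertices, with $u_{\sigma(j)}$ joined to $k-j+1$ prescribed
vertices of it. Choose the prescribed vertices distinct, and at even distances at least $\gamma$ from each other.
Attach $n$ leaves to each terminal, so that $\Pi=\prod_iz_i(p_1+xz_i)^n$.
The proof of Proposition \ref{prop.det} is unchanged, with $\kappa=1$. So is the proof of Proposition
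\ref{prop.nonzero}, with $n$ as the number of vertices of a blade. The graphs obtained in
Theorem \ref{thm.main} are then bipartite and of girth at least $\gamma$.
\end{remark}

\subsection{Proofs of Theorems \ref{thm.chordal}, \ref{thm.ext} and \ref{thm.rank}}

Theorem \ref{thm.rank} follows from Lemma \ref{lem.noniso} and the next lemma, since a finite dependent
set of rows may always be enlarged to have at least three members.

\begin{lemma}
\label{lem.dep}
If the rows $F_1,\dots,F_k$ of the connection matrix of $I$ are linearly dependent and $k\geq 3$, then
$I(G^+)=I(G^-)$.
\end{lemma}

\begin{proof}
Let $\sum_ia_iI(F_i\vee H)=0$ for all rooted $H$, with some $a_i\neq 0$. On the vector space with
basis $e_1,\dots,e_k$ we define a $k$-linear form by
$$
\Psi(e_{i_1},\dots,e_{i_k})=I\bigl(G^+(F_{i_1},\dots,F_{i_k})\bigr)-I\bigl(G^-(F_{i_1},\dots,F_{i_k})\bigr).
$$
A transposition of the arguments exchanges the isomorphism types of the two graphs. So the value
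changes sign under a transposition, and it is zero if two indices agree. Hence $\Psi$ is alternating.
It vanishes whenever its first argument is the non-zero vector $\sum_ia_ie_i$. Extending this vector to
a basis, we get $\Psi=0$.
\end{proof}

\begin{proof} (of Theorem \ref{thm.chordal})

1. Both graphs arise from a triangle by adding simplicial vertices, so they are chordal. In both,
$u_1,u_2,u_3$ have degrees $7,6,5$ and the other vertices have degrees $2$ or $3$. Hence an isomorphism
fixes each $u_i$. This is impossible, since the only ear on $u_2u_3$ is $(2,3)$ in the first graph and
$(3,2)$ in the second one.

Fix the spins $s=(s_1,s_2,s_3)$ of the triangle. Let $\kappa(s)$ be the contribution of its edges,
and let $b(s_i,s_j)$ be the contribution of an ear $(i,j)$. The difference of the two partition functions is
$$
\sum_s\kappa(s)\,h_{s_1}h_{s_2}h_{s_3}\,D(s)\,b(s_1,s_2),
$$
where
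$$
D(s)=b(s_1,s_2)b(s_2,s_3)b(s_3,s_1)-b(s_2,s_1)b(s_3,s_2)b(s_1,s_3).
$$
The function $D$ is alternating, so only triples of distinct spins matter. For these $\kappa(s)=1$, and by
Lemma \ref{lem.potts}, $b(s_1,s_2)$ is a fixed $\Lambda$-linear combination of monomials
$h_{s_1}^{i}h_{s_2}^{j}h_{s_3}^0$ with $i+j\leq 2$. Two of the three exponents of such a monomial are equal.
Exchanging the two corresponding spins changes the sign of $D$, so each monomial contributes zero.

2. Fix $m$, and take a second field $t_1,\dots,t_m$. An edge of $G$ is a vertex of degree two in $G^*$.
If its neighbours have spins $s,s'$, then summing over its own spin gives
$$
\omega(s,s')=p_1+xh_s+xh_{s'}+x^2h_s\delta(s,s').
$$
We put
$$
I_m(G)=\sum_{c:V\to\{1,\dots,m\}}\ \prod_{v\in V}t_{c(v)}\prod_{uv\in E}\omega(c(u),c(v)).
$$
By Lemma \ref{lem.potts}, the value of $Z(G^*)$ for $m$ spins is obtained from $I_m(G)$ by replacing
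each monomial $\prod_st_s^{n_s}$ with $\prod_sh_s^{n_s}(1+x)^{\binom{n_s}{2}}$.
So it suffices to find non-isomorphic graphs, on at least four vertices, with the same $I_m$ for all $m$.

For a rooted graph $F$, let $t_sr_F(s)$ be the part of $I_m(F)$ in which the root has spin $s$. Then
$I_m(F\vee H)=\sum_st_sr_F(s)r_H(s)$. If $F$ is a tree, then $r_F(s)$ is the product, over the
subtrees $T$ rooted at the neighbours of the root, of
$$
\sum_{s'}\omega(s,s')t_{s'}r_T(s')=a_T+b_Th_s+x^2h_st_sr_T(s),
$$
where $a_T,b_T$ do not depend on $s$. By induction, if the tree $F$ has $n$ vertices, then the vector
$(r_F(s))_s$ lies in the span of the $n^2$ vectors $(h_s^it_s^j)_s$, $0\leq i,j<n$, over the field
$\BQ(x,h_1,\dots,h_m,t_1,\dots,t_m)$.

The number of rooted trees with $n$ vertices grows exponentially. So we can fix $n\geq 2$ and pairwise
non-isomorphic rooted trees $F_1,\dots,F_k$ with $n$ vertices, where $k>n^2$. For every $m$, their rows in
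the connection matrix of $I_m$ are dependent. By Lemmas \ref{lem.dep} and \ref{lem.noniso}, the graphs
$G^+$ and $G^-$ are as required.
\end{proof}

\begin{proof} (of Theorem \ref{thm.ext})

Let $k=4$. Let $F_1,F_2,F_3$ be the stars with $0,1,2$ leaves, rooted at their centres, and let $F_4$ be the
triangle. The four polynomials $R_{F_i}$ have degree at most two, so the determinant in Proposition
\ref{prop.det} vanishes and $Z(G^+)=Z(G^-)$.

To treat $\overline Z$, give an edge with both ends of spin $s$ the weight $1+x_s$, where
$x_1,\dots,x_m$ are indeterminates, and put $p_{a,b}=\sum_sh_s^ax_s^b$ for $a\geq 1$, $b\geq 0$.
Any finite set of these sums is algebraically independent for large $m$.
Lemma \ref{lem.potts} holds with the same proof for the polynomial $\overline R$, in which an unmarked
component has weight $p_{|W|,e(W)}$ and $W_i$ has weight $z_i^{|W_i|-1}\xi_i^{e(W_i)}$.
Here $(z_i,\xi_i)$ stands for $(h_{s_i},x_{s_i})$. The proof of Proposition \ref{prop.det} then gives
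$$
4!\,\bigl(\overline Z(G^+)-\overline Z(G^-)\bigr)=\overline\cL(\overline\Theta),\qquad
\overline\Theta=\overline\Delta\ \prod_{i=1}^4z_i(p_{1,0}+\xi_iz_i)^4\
\det\bigl(\overline R_{F_i}(z_j,\xi_j)\bigr),
$$
where $\overline\Delta$ is formed from the polynomial $\overline\phi$ of the blade as before, and
$\overline\cL$ sends $\prod_iz_i^{a_i}\xi_i^{b_i}$ to $\prod_ip_{a_i,b_i}$.

The polynomials $\overline R_{F_i}(z,\xi)$ have degrees $0,1,2,3$ in $\xi$, so this determinant is
non-zero. The polynomial $\overline\phi$ is monic and linear in $p_{4,3}$, and its coefficients of
$p_{1,0}^3\xi_jz_j$ are distinct. Hence $\overline\Delta\neq 0$, as in Proposition \ref{prop.nonzero}.

So $\overline\Theta$ is non-zero and symmetric in the pairs $(z_i,\xi_i)$, and its coefficients involve
only the $p_{a,b}$ with $a\leq 4$. Its part of highest degree in the $z_i$ contains a monomial
$\prod_iz_i^{a_i}\xi_i^{b_i}$ with all $a_i>4$. Only the rearrangements of this monomial contribute to the
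coefficient of $\prod_ip_{a_i,b_i}$ in $\overline\cL(\overline\Theta)$, and they contribute equally.
Hence $\overline Z(G^+)\neq\overline Z(G^-)$.
\end{proof}

\begin{thebibliography}{ACSZ}

\bibitem[ACSZ]{ACSZ} J. Aliste-Prieto, L. Crew, S. Spirkl and J. Zamora,
{\em A vertex-weighted Tutte symmetric function, and constructing graphs with equal chromatic
symmetric function}, Electron. J. Combin. {\bf 28} (2021).

\bibitem[AMZ]{AMZ} J. Aliste-Prieto, A. de Mier and J. Zamora,
{\em On trees with the same restricted U-polynomial and the Prouhet--Tarry--Escott problem},
Discrete Math. {\bf 340} (2017), 1435--1441.

\bibitem[Br]{Br} T. Brylawski, {\em Intersection theory for graphs},
J. Combin. Theory Ser. B {\bf 30} (1981), 233--246.

\bibitem[CFI]{CFI} J.-Y. Cai, M. F\"urer and N. Immerman,
{\em An optimal lower bound on the number of variables for graph identification},
Combinatorica {\bf 12} (1992), 389--410.

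\bibitem[EM]{EM} J. Ellis-Monaghan and I. Moffatt,
{\em The Tutte--Potts connection in the presence of an external magnetic field},
Adv. in Appl. Math. {\bf 47} (2011), 772--782.

\bibitem[GKM]{GKM} B. Godlin, T. Kotek and J. A. Makowsky, {\em Evaluations of graph polynomials},
WG 2008, Lecture Notes in Comput. Sci. {\bf 5344}, 183--194.

\bibitem[GOT]{GOT} M. Gonzalez, R. Orellana and M. Tomba,
{\em The chromatic symmetric function in the star-basis}, preprint (2024).

\bibitem[KNSV]{KNSV} A. Kirillov, G. Nenashev, B. Shapiro and A. Vaintrob,
{\em The loopy polynomial: from Tutte's universal V-function to bizonotopal geometry},
arXiv:2609.07728.

\bibitem[KLM]{KLM} M. Klazar, M. Loebl and I. Moffatt,
{\em The Potts model and chromatic functions of graphs},
Ann. Inst. Henri Poincar\'e D {\bf 1} (2014), 47--60; arXiv:1311.4348.

\bibitem[L1]{L1} M. Loebl, {\em Chromatic polynomial, colored Jones function and q-binomial counting},
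arXiv:math/0412460 (2004).

\bibitem[L2]{L2} M. Loebl, {\em Chromatic polynomial, q-binomial counting and colored Jones function},
Adv. Math. {\bf 211} (2007), 546--565 (later journal version of \cite{L1}).

\bibitem[LS]{LS} M. Loebl and J.-S. Sereni,
{\em Isomorphism of weighted trees and Stanley's isomorphism conjecture for caterpillars},
Ann. Inst. Henri Poincar\'e D {\bf 6} (2019), 357--384; arXiv:1405.4132.

\bibitem[Ma]{Ma} J. A. Makowsky,
{\em From a zoo to a zoology: towards a general theory of graph polynomials},
Theory Comput. Syst. {\bf 43} (2008), 542--562.

\bibitem[MN]{MN} C. Merino and S. D. Noble,
{\em The equivalence of two graph polynomials and a symmetric function},
Combin. Probab. Comput. {\bf 18} (2009), 601--615.

\bibitem[NW]{NW} S. D. Noble and D. J. A. Welsh,
{\em A weighted graph polynomial from chromatic invariants of knots},
Ann. Inst. Fourier {\bf 49} (1999), 1057--1087.

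\bibitem[Sa]{Sa} I. Sarmiento, {\em The polychromate and a chord diagram polynomial},
Ann. Comb. {\bf 4} (2000), 227--236.

\bibitem[S]{S} R. P. Stanley,
{\em A symmetric function generalization of the chromatic polynomial of a graph},
Adv. Math. {\bf 111} (1995), 166--194.

\bibitem[T]{T} W. T. Tutte, {\em Codichromatic graphs},
J. Combin. Theory Ser. B {\bf 16} (1974), 168--174.

\end{thebibliography}

\end{document}
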